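\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\pp}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mult}{{\rm mult}}
\newcommand{\br}{{\rm br}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sum Maps and Seshadri Constants\\ on Commutative Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Nakamaye bounded the Seshadri constant of a finite subset of a commutative algebraic group in terms of an obstruction subgroup. Their inequality involves the constant $h^h$, where $h$ is the dimension of the subgroup. We replace $h^h$ by $(2h)!/(2h)^h$, which is exponentially smaller even than $h!$, for the whole group and for all abelian subvarieties. This multiplies the bound by a factor tending to $e^2/2$. For other subgroups the constant is at most $h!$. Quotients of hyperelliptic Jacobians show that asymptotically no further factor larger than $2\log 2$ can be gained. For symmetric sets in abelian varieties we gain this last factor for curves with smooth branches.
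\end{abstract}

\section*{Introduction}

Let $G$ be a connected commutative algebraic group of dimension $d$ over $\C$. Let $X$ be a Serre compactification of $G$, $L$ an ample line bundle on $X$, and $\Omega\subset G$ a non-empty finite set. An interpolation estimate is a criterion for the surjectivity of
\begin{equation}
H^0(X,L)\ra\bigoplus_{x\in\Omega}L\otimes\oo_X/\mathfrak m_x^{T}.
\label{eval}
\end{equation}
The first such estimates are due to Masser \cite{M} and Fischler \cite{Fi}. Fischler and Nakamaye \cite{FN} derived a much more precise one from a lower bound for a Seshadri constant. The purpose of this article is to raise that bound and to find out how far it can be raised.

We write $\mult_\Omega(V)=\sum_{x\in\Omega}\mult_x(V)$, and $\Omega(k)$ for the set of sums of $k$ elements of $\Omega$. For an irreducible subvariety $V$ meeting $G$, let $\langle V\rangle$ be the smallest translate of a connected algebraic subgroup containing $V\cap G$.

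\begin{definition}
The Seshadri constant $\epsilon(\Omega,L)$ is the infimum of $\deg_L(\Gamma)/\mult_\Omega(\Gamma)$ over the irreducible curves $\Gamma\subset X$ meeting $\Omega$. An irreducible subvariety $V$ of positive dimension is Seshadri exceptional if it is maximal among those satisfying
$$
\deg_L(V)=\epsilon(\Omega,L)^{\dim V}\,\mult_\Omega(V).
$$
\end{definition}

\begin{definition}
Let $H$ be a translate, meeting $\Omega$, of a connected subgroup of dimension $h\geq1$. Let $r$ and $n$ be the dimensions of the linear parts of this subgroup and of $G$. Put
$$
\gamma_h=\frac{(2h)!}{(2h)^h},\qquad
\kappa(H)=\binom nr\Big(\frac rn\Big)^r,\qquad
c(H)=\min\{\kappa(H)\gamma_h,\ h!\},
$$
with $\kappa(H)=1$ if $r=0$. Define
$$
\widehat\mu(\Omega,H,L)=\left(\frac{\deg_L(\bar H)}{c(H)\,|(\Omega\cap H)(h)|}\right)^{1/h},
\qquad
\widehat\nu(\Omega,L)=\inf_H\,\widehat\mu(\Omega,H,L).
$$
\end{definition}

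The invariants of \cite{FN} are obtained by putting $h^h$ in place of $c(H)$. With $(2h-1)!!=1\cdot3\cdots(2h-1)$ we have
\begin{equation}
\gamma_h=h!\,\frac{(2h-1)!!}{h^h}\leq h!\,\min\Big\{1,\ \sqrt2\,\Big(\frac2e\Big)^h\Big\}.
\label{gamma}
\end{equation}
Hence $c(H)=\gamma_h$ whenever $r\in\{0,1,n\}$. This covers $H=G$, and it covers every $H$ when $G$ is an abelian variety.

\begin{theorem}
With the notation above, the following hold.
\begin{itemize}
\item[$(i)$] Every irreducible curve $\Gamma\subset X$ meeting $\Omega$ satisfies
$$
\frac{\deg_L(\Gamma)}{\mult_\Omega(\Gamma)}\geq\widehat\mu(\Omega,\langle\Gamma\rangle,L).
$$
\item[$(ii)$] If $V$ is Seshadri exceptional, then $\epsilon(\Omega,L)\geq\widehat\mu(\Omega,\langle V\rangle,L)$. In particular $\langle V\rangle\neq G$ as soon as
$$
\epsilon(\Omega,L)<2d\left(\frac{L^d}{(2d)!\,|\Omega(d)|}\right)^{1/d}.
$$
\end{itemize}
\label{main}
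\end{theorem}

Part $(ii)$ improves both assertions of the main theorem of \cite{FN}, strictly in every dimension $h\geq2$. For $h=2,3,4$ the constants $4,27,256$ become $\gamma_h=3/2,\ 10/3,\ 315/32$. The bound is multiplied by $h/c(H)^{1/h}$. This factor tends to $e^2/2=3.69\ldots$ when $c(H)=\gamma_h$, and is at least $e-o(1)$ in all cases.

\begin{cor}
We have $\epsilon(\Omega,L)\geq\widehat\nu(\Omega,L)$. If $T$ is a positive integer with $T+d-1<\widehat\nu(\Omega,L)$, then the map {\rm(\ref{eval})} is surjective, and so is the corresponding map for $K_X+L$.
\label{cor}
\end{cor}

For instance, on a simple abelian variety, with $\chi(L)=L^d/d!$, we get
\begin{equation}
\epsilon(0,L)\geq 2^{-1/(2d)}\,\frac e2\,\chi(L)^{1/d}.
\label{simple}
\end{equation}
Our second theorem shows that $e/2=1.35\ldots$ cannot be replaced by anything larger than $e\log2=1.88\ldots$. It also shows that $e\log2$ is the exact asymptotic constant when branches are counted instead of multiplicities. Let $\br_\Omega(\Gamma)\leq\mult_\Omega(\Gamma)$ be the number of analytic branches of $\Gamma$ at the points of $\Omega$. Equality holds when these branches are smooth.

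\begin{theorem}
\begin{itemize}
\item[$(i)$] There is an absolute constant $c_0>0$ with the following property. If $G$ is an abelian variety, $0\in\Omega=-\Omega$, and $\Gamma$ is an irreducible curve meeting $\Omega$ with $\langle\Gamma\rangle=G$, then
$$
\frac{\deg_L(\Gamma)}{\br_\Omega(\Gamma)}\geq
\Big(\frac{c_0}{d^2}\Big)^{1/d}\,(e\log2)\left(\frac{\chi(L)}{|\Omega(d)|}\right)^{1/d}.
$$
\item[$(ii)$] In every dimension $d$ there are a simple abelian variety, an ample line bundle $L$ and an irreducible curve $\Gamma$ through $0$ such that
$$
\epsilon(0,L)\leq\frac{\deg_L(\Gamma)}{\br_0(\Gamma)}\leq(e\log2)\,\chi(L)^{1/d}.
$$
\end{itemize}
\label{sharp}
\end{theorem}

Thus for $H=G$ the bound of Theorem \ref{main} is asymptotically within a factor $2\log2<1.39$ of the best possible. We do not close this gap: the proof of Theorem \ref{sharp}$(i)$ does not see the multiplicity of a singular branch. Nor do we know whether the factor $\kappa(H)$ can be removed.

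\medskip

The constant $\gamma_h$ does not come from differentiating an auxiliary section. Instead we compare two estimates for the degree of the sum map $\Gamma^h\ra H$. The upper one is cohomological. For the lower one, each $h$-tuple of branches at $\Omega$ should contribute to a fibre over $\Omega(h)$, but these fibres may have positive dimension. We therefore use $2h$ summands, for which all fibres have the expected dimension, and we specialize the summands one at a time. The symmetry of the sum limits the resulting overcount to $(2h-1)!!$.

In \S\ref{back} we recall what is needed about Serre compactifications and discuss earlier work. Sum maps are studied in \S\ref{sums}, and the results stated above are deduced in \S\ref{proofs}.

\section{Background}\label{back}

\subsection{Serre Compactifications}\label{serre}

Write the linear part of $G$ as a product of $n$ factors $G_m$ or $G_a$, and let $A$ be the abelian quotient. The compactification of \cite{S} is the associated bundle $\pi:X\ra A$ with fibre $(\pp^1)^n$. Translations of $G$ extend to $X$, and they preserve numerical classes because $G$ is connected.

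Locally over $A$ there are fibre coordinates $u_1,\ldots,u_n$. The equation $u_i=\infty$ defines a $G$-stable divisor $D_i$ disjoint from $G$. Its normal bundle is trivial for a factor $G_a$, and is pulled back from ${\rm Pic}^0(A)$ for a factor $G_m$. So $D_i|_{D_i}$ is numerically trivial. Since $X$ is a fibre product of $\pp^1$-bundles, we can write
$$
L=\pi^*M+a_1D_1+\ldots+a_nD_n.
$$
Restriction to a fibre gives $a_i>0$. Restriction to $D_1\cap\ldots\cap D_n\simeq A$ shows that $M$ is ample.

\subsection{Comparison with Earlier Estimates}

For one point of an abelian variety, the inequality with constant $d^d$ is Lemma 3.3 of Nakamaye \cite{N}. It gives (\ref{simple}) with $1/e+o(1)$ in place of $e/2$. Ohta \cite{O} used it to show that small Seshadri constants are computed on proper abelian subvarieties. Both \cite{N} and \cite{FN} rest on the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL}. At a very general point of an arbitrary variety, Balla\"y \cite{B} improved the bound $1/d$ of \cite{EKL} to $(d+1)^{1/d-1}$, a gain which tends to $1$. For one point of an abelian surface, Bauer and Szemberg (\cite{BS}, Theorem A.1) bound the Seshadri constant with $8/7$ in place of $\gamma_2=3/2$, so in that case their result is stronger than ours.

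The example in Theorem \ref{sharp}$(ii)$ is a variant of one of Lazarsfeld \cite{L1}, who obtained $\epsilon\leq2d/(d+1)$ on hyperelliptic Jacobians. See \cite{GS} for the characterization of these Jacobians among indecomposable principally polarized abelian varieties by the condition $\epsilon<2$. Our variant uses only about $d/\log2$ of the Weierstrass points, which lowers the limit from $2$ to $e\log 2$.

Two examples in the torus $H=G_m^{h+1}/G_m$ explain the shape of $c(H)$. Let $\Gamma$ be the curve $t\mapsto[t-\alpha_0:\ldots:t-\alpha_h]$, with distinct $\alpha_i$. Let $\Omega$ consist of $m$ of its points, so that $|\Omega(h)|\leq\binom{m+h-1}{h}\sim m^h/h!$ as $m\ra\infty$.

First compactify $H$ as $\pp^h$. Then $\Gamma$ is a line, and the inequality of Theorem \ref{main}$(i)$ fails with any constant smaller than $h!$. By Lemma \ref{frob} below, $h!$ is therefore the optimal constant for arbitrary equivariant compactifications. Going beyond it requires the structure described in \S\ref{serre}.

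Next embed $H$ in a product of $\binom{h+1}2$ projective lines by the characters $x_i/x_j$, $i<j$, and take $L=\oo(1,\ldots,1)$. Then $\deg_L(\Gamma)=\binom{h+1}2$, and $\deg_L(\bar H)=h!\,(h+1)^{h-1}$ by Cayley's formula for spanning trees. So a constant depending only on $h$, valid for all subgroups in all Serre compactifications, must be at least
$$
\frac{2^h\,h!^2}{(h+1)\,h^h}\geq\frac{\gamma_h}{\sqrt h}.
$$

\section{Sum Maps and Their Fibres}\label{sums}

Throughout this section $H\subset G$ is a connected subgroup of dimension $h\geq1$, and $\Omega\subset H$ is finite. We are given a smooth connected projective curve $\bar C$ and a morphism $f:\bar C\ra\bar H$ whose image meets $\Omega$. We put $C=f^{-1}(H)$ and assume that $f(C)$ lies in no translate of a proper algebraic subgroup of $H$.

Let $Z$ be the finite set $f^{-1}(\Omega)$. For $p\in Z$ let $m_p$ be the order at $p$ of the pull-back of the ideal $\mathfrak m_{f(p)}$. Put
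$$
m=\sum_{p\in Z}m_p,\qquad \ell=\deg f^*L.
$$
Let $\sigma_j:C^j\ra H$ be the map $(y_1,\ldots,y_j)\mapsto f(y_1)+\ldots+f(y_j)$.

\subsection{General Properties}

\begin{lemma}
For any fixed choice of signs, the closure $W_b$ of the set of sums $\pm f(y_1)\pm\ldots\pm f(y_b)$ in $H$ has dimension $\min(b,h)$.
\label{dim}
\end{lemma}

\pf{Lemma \ref{dim}} The $W_b$ are irreducible, and each new summand raises the dimension by at most one. If it does not raise it, then $W_b\pm f(y)=W_{b+1}$ for all $y\in C$. The stabilizer of $W_b$ then contains all differences $f(y)-f(y')$, so it is $H$, and $W_b=H$. \qed

\medskip

In particular $\sigma_h$ is dominant and generically finite. We denote its degree by $N$. The next lemma extends to Serre compactifications a classical inequality on abelian varieties; compare \cite{D}, \S4.

\begin{lemma}
We have $N\deg_L(\bar H)\leq\kappa(H)\,h!^2\,(\ell/h)^h$.
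\label{upper}
\end{lemma}

\pf{Lemma \ref{upper}} Let $B=\pi(H)$, an abelian variety of dimension $g=h-r$. Put $\ell_0=\deg f^*\pi^*M$ and $\ell_i=\deg f^*D_i\geq0$, so that $\ell=\ell_0+\sum a_i\ell_i$. Powers with exponent $0$ are read as $1$.

Let $N_B$ be the degree of the sum map $\bar C^g\ra B$. Choose a basis $dz_1,\ldots,dz_g$ of invariant forms such that $\frac i2\sum dz_k\wedge d\bar z_k$ represents $M|_B$, and let $\phi_k$ be the pull-back of $dz_k$ to $\bar C$. The matrix $Q=(\frac i2\int\phi_k\wedge\bar\phi_l)$ is positive Hermitian with trace $\ell_0$. Pulling back the volume form and expanding the determinant gives
\begin{equation}
N_B\deg_M(B)=g!\int_{\bar C^g}|\det(\phi_k(y_j))|^2=g!^2\det Q\leq g!^2\,(\ell_0/g)^g.
\label{gram}
\end{equation}

For $I\subset\{1,\ldots,n\}$ let $D_I$, $a_I$, $\ell_I$ be the products over $i\in I$. An $H$-stable subvariety either lies in $D_i$, in which case $D_i$ is numerically trivial on it, or meets $D_i$ properly in $H$-stable components. Every $H$-stable subvariety of $\bar H$ maps onto $B$, so it has dimension at least $g$. Hence $D_I\cdot\bar H$ is numerically zero for $|I|>r$. The same holds for $D_i^2$ and for $(\pi^*M)^{g+1}\cdot\bar H$. Expanding $L^h$, we find
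\begin{equation}
\deg_L(\bar H)=\frac{h!}{g!}\,\deg_M(B)\sum_{|I|=r}a_I\,\delta_I.
\label{expand}
\end{equation}
Here $\delta_I$ is the degree of $D_I$ on a general fibre of $\bar H\ra B$. Equivalently, it is the degree of the rational map from $H$ to $B\times(\pp^1)^r$ given by $\pi$ and the $u_i$, $i\in I$.

The map $\pi\sigma_h$ extends to $\bar C^h$. Let $\Phi$ be its fibre over a general point $z\in B$, so that $\dim\Phi=r$. Then $N\delta_I$ counts isolated points of $\Phi$ at which the functions $u_i\circ\sigma_h$, $i\in I$, take given general values. Over a neighbourhood of $z$, the polar divisor of $u_i\circ\sigma_h$ is $\sum_j{\rm pr}_j^*f^*D_i$. Indeed, at a general point of a component of $\bar C^h\setminus C^h$ all summands but one lie in $G$, which preserves $D_i$. This divisor is numerically $\ell_i\xi$, where $\xi=\sum_j{\rm pr}_j^*(\mbox{point})$ is ample. B\'ezout's inequality gives
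\begin{equation}
N\delta_I\leq\ell_I\;\xi^r\cdot\Phi=\ell_I\,\frac{h!}{g!}\,N_B.
\label{bezout}
\end{equation}
Combining (\ref{gram}), (\ref{expand}) and (\ref{bezout}) with Maclaurin's inequality, we obtain
$$
N\deg_L(\bar H)\leq h!^2\Big(\frac{\ell_0}g\Big)^g\sum_{|I|=r}a_I\ell_I
\leq\kappa(H)\,h!^2\Big(\frac{\ell_0}g\Big)^g\Big(\frac{\ell-\ell_0}r\Big)^r.
$$
The inequality of arithmetic and geometric means finishes the proof. \qed

\medskip

When $\kappa(H)$ is large we use the following bound instead. Its proof needs only that $\bar H$ is projective and that the action of $H$ extends to it. It follows the propagation argument of \cite{FN}, with Frobenius powers in place of ordinary powers of ideals. Frobenius powers were applied to Seshadri constants in \cite{MS}; see \cite{DH} for a recent use in interpolation.

\begin{lemma}
We have $m^h\deg_L(\bar H)\leq h!\,\ell^h\,|\Omega(h)|$.
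\label{frob}
\end{lemma}

\pf{Lemma \ref{frob}} Spread the data out over a finitely generated ring and pass to the geometric fibre at a general closed point. The group $H$ and the curve remain smooth and connected, $\bar H$ integral, $L$ ample and $\sigma_h$ dominant. The degrees are unchanged, and $|\Omega(h)|$ does not increase. The points of $Z$ remain distinct, and $f$ still maps each subscheme $m_pp$ to the reduced point $f(p)$.

Let $q$ be a power of the characteristic. Let $K\subset H$ be the corresponding Frobenius kernel, a subgroup scheme of length $q^h$ defined by the $q$-th powers of the elements of $\mathfrak m_0$. Then $f$ maps the subscheme $qm_pp$ into $f(p)+K$. Let $k$ be the largest integer with $k\ell<qm$. For $s\in H^0(\bar H,kL)$, let $\Sigma$ be the set of $z\in H$ such that $s$ vanishes on $z+K$.

Suppose $z+\Omega\subset\Sigma$, and pull $s$ back to $K\times\bar C$ by $(v,y)\mapsto v+z+f(y)$. As $K$ is a group, the pull-back vanishes on $K\times\sum qm_pp$. It is thus a section of a sheaf filtered by line bundles on $\bar C$ of degree $k\ell-qm<0$, so it is zero. Hence $z+f(C)\subset\Sigma$.

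If $\Omega(h)\subset\Sigma$, induction on $j$ now gives $\Omega(h-j)+\sigma_j(C^j)\subset\Sigma$, and for $j=h$ we get $s=0$. So $h^0(\bar H,kL)\leq q^h|\Omega(h)|$. Divide by $q^h$ and let $q\ra\infty$. \qed

\subsection{Multiplicities and the Degree of the Sum Map}

The following theorem is the heart of the article. The operation $\partial$ in its proof is modelled on the intersection algorithm of St\"uckrad and Vogel \cite{SV}.

\begin{theorem}
We have $h!\,m^h\leq(2h-1)!!\,N\,|\Omega(h)|$.
\label{lower}
\end{theorem}

We use three facts about the Samuel multiplicity of an ideal $\mathfrak a$ of finite colength in a local ring $R$ with infinite residue field (\cite{Mat}, \S14 and Theorem 17.11). It is additive over the components of maximal dimension, counted with their multiplicities. If $R$ is a domain and $0\neq s\in\mathfrak a$, then $e(\mathfrak a,R/s)\geq e(\mathfrak a,R)$. If $R$ is Cohen--Macaulay, then $e(\mathfrak a,R)\geq{\rm length}(R/\mathfrak a)$.

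\pf{Theorem \ref{lower}} Let $F_\omega\subset C^{2h}$ be the scheme-theoretic fibre of $\sigma_{2h}$ over $\omega$. Lemma \ref{dim} has the following consequence.
\begin{itemize}
\item[$(*)$] If $b$ of the coordinates map an irreducible subvariety $V\subset F_\omega$ dominantly to $C^b$, then at least $\min(b,h)$ of the other coordinates are non-constant on $V$.
\end{itemize}
A component of $F_\omega$ has dimension $b\geq h$, and some $b$ coordinates map it dominantly to $C^b$. By $(*)$ we have $2h-b\geq h$. So $F_\omega$ has pure dimension $h$. It is a local complete intersection, hence Cohen--Macaulay.

\medskip

{\it Step 1: a local inequality.} For $p\in Z$ and an irreducible subvariety $V\subset C^j$, define a cycle $\partial_pV$ on $C^{j-1}\simeq C^{j-1}\times\{p\}$ as follows. If $V\subset C^{j-1}\times\{p\}$, put $\partial_pV=V$; we call this a {\it pass}. Otherwise let $\partial_pV$ be the intersection cycle of $V$ with the divisor $m_p(C^{j-1}\times\{p\})$; we call this a {\it cut}. Extend $\partial_p$ linearly. For $P=(p_1,\ldots,p_{2h})\in Z^{2h}$ and $\omega=\sigma_{2h}(P)$, define the integer
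$$
\lambda(P)=\partial_{p_1}\partial_{p_2}\cdots\partial_{p_{2h}}[F_\omega].
$$

Let $s_i$ be a local equation of $m_{p_i}p_i$ on the $i$-th factor. For $V\subset C^j$ let $e_j(V)$ be the Samuel multiplicity of $(s_1,\ldots,s_j)$ on $V$ at $(p_1,\ldots,p_j)$, or $0$ if $V$ misses this point. Extend $e_j$ linearly. Then $e_{j-1}(\partial_{p_j}V)\geq e_j(V)$. This is an equality for a pass, and it follows from the first two facts above for a cut. Hence $\lambda(P)\geq e_{2h}([F_\omega])$.

Since $f$ maps each $m_pp$ to a reduced point, $F_\omega$ contains the scheme $s_1=\ldots=s_{2h}=0$, which has length $\prod m_{p_i}$. The third fact gives $\lambda(P)\geq\prod m_{p_i}$. Therefore
\begin{equation}
\sum_{P\in Z^{2h}}\lambda(P)\geq m^{2h}.
\label{step1}
\end{equation}

{\it Step 2: chains.} Name the coordinates of $C^{2h}$ as $x_1,\ldots,x_h,y_1,\ldots,y_h$. A {\it chain} is a sequence of irreducible subvarieties $V_h\supset\ldots\supset V_0$ such that:
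\begin{itemize}
\item $V_h$ is a component of some $F_\omega$;
\item $V_0$ is a point $(q_1,\ldots,q_h,q'_1,\ldots,q'_h)$ of $Z^{2h}$;
\item for $1\leq b\leq h$, the coordinate $x_b$ is non-constant on $V_b$, and $V_{b-1}$ is a component of $V_b\cap\{x_b=q_b\}$.
\end{itemize}
Let $\iota_b$ be the intersection multiplicity of $V_b$ and $\{x_b=q_b\}$ along $V_{b-1}$. The {\it weight} of the chain is the multiplicity of $V_h$ in $F_\omega$ times $\prod_b m_{q_b}\iota_b$.

The map $(x_1,\ldots,x_b):V_b\ra C^b$ is dominant, hence generically finite. Indeed, by induction the closure of its image contains $C^{b-1}\times\{q_b\}$, and it is irreducible and not contained in this divisor. For fixed $V_b$ and $q_b$, the projection formula, applied to the closure of $V_b$ in $\bar C^{2h}$, gives
$$
\sum_{V_{b-1}}\iota_b\,\deg(V_{b-1}/C^{b-1})\leq\deg(V_b/C^b).
$$
Moreover $[F_\omega]$ has degree $N$ over $C^h$, because $\omega-\sigma_h(x)$ is a general point of $H$ for general $x$. So the chains with given $\omega$ and $q_1,\ldots,q_h$ have total weight at most $N\prod m_{q_b}$. For given $q_1,\ldots,q_h$, the point $\omega$ must lie in $\sum f(q_b)+\Omega(h)$. Hence
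\begin{equation}
\mbox{total weight of all chains}\ \leq\ N\,m^h\,|\Omega(h)|.
\label{step2}
\end{equation}

{\it Step 3: orderings.} Consider orderings of the $2h$ symbols $x_i,y_i$ in which $x_1,\ldots,x_h$ appear in this order. Call one {\it compatible} with a chain if each $y_i$ is constant on $V_b$, where $b$ is the number of $x$'s preceding $y_i$.

Expand $\lambda(P)$ by choosing one component at each stage. Each term involves $h$ cuts and $h$ passes. Label the positions of the cuts $x_1,\ldots,x_h$ from left to right, and label the positions of the passes $y_1,\ldots,y_h$ in any of the $h!$ ways. Regard the successive components as subvarieties of $C^{2h}$, the removed coordinates keeping their values in $P$. Since $\sigma_{2h}$ is symmetric, they form a chain, whose weight is the value of the term. The ordering is compatible with this chain, because the component at hand when $y_i$ is passed is $V_b$, with $b$ as above. The chain and the ordering determine $P$, the term and the labelling. Thus
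\begin{equation}
h!\sum_P\lambda(P)\leq\sum_{\rm chains}(\mbox{weight})\cdot(\mbox{number of compatible orderings}).
\label{step3}
\end{equation}

Fix a chain, and let $r_i$ be the largest $b$ such that $y_i$ is constant on $V_b$. To count orderings we may assume $r_1\leq\ldots\leq r_h$. The coordinates $x_{i+1},\ldots,x_h$ are constant on $V_i$, so by $(*)$ at least $i$ of the $y$'s are non-constant on $V_i$. This means $r_i\leq i-1$.

An ordering is compatible exactly when each $y_i$ precedes $x_{r_i+1}$. Insert $y_1,y_2,\ldots$ in turn into the word $x_1\cdots x_h$. When $y_i$ is inserted, there are $r_i+i-1$ symbols before $x_{r_i+1}$, hence $r_i+i\leq2i-1$ possible places. So a chain has at most $(2h-1)!!$ compatible orderings. Now (\ref{step1}), (\ref{step2}) and (\ref{step3}) give
$$
h!\,m^{2h}\leq(2h-1)!!\,N\,m^h\,|\Omega(h)|,
$$
which proves Theorem \ref{lower}. \qed

\subsection{Counting Branches}

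When only the set $Z$ is counted, we can follow a single component at each stage and make use of the reflected curve. This lowers the overcount.

\begin{theorem}
Suppose that $H=G$ is an abelian variety and that $0\in\Omega=-\Omega$. Then
$$
d!\,|Z|^d\leq d\,w_d\,N\,|\Omega(d)|,\qquad\mbox{where}\quad
\sum_{j\geq0}w_j\frac{t^j}{j!}=e^{-t/2}\,(2-e^t)^{-3/2}.
$$
\label{branches}
\end{theorem}

\pf{Theorem \ref{branches}} Let $\tilde C$ be the disjoint union of two copies of $C$, exchanged by $y\mapsto y^*$. Extend $f$ by $f(y^*)=-f(y)$, and put $S=Z\cup Z^*$. Let $\sigma$ denote the sum map on each symmetric power $\tilde C^{(j)}$. Call an effective divisor {\it isolated} if it is an isolated point of its fibre. Changes of sign do not affect the integral in (\ref{gram}), so $\tilde C^{(d)}\ra G$ has degree $2^dN/d!$. This map is open near an isolated divisor. Hence each of its fibres contains at most $2^dN/d!$ isolated divisors.

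Let $k_0\subset\C$ be a countable algebraically closed field over which everything is defined. Choose points $x_1,x_2,\ldots$ on the first copy of $C$ and $x'_1,x'_2,\ldots$ on the second, generic and independent over $k_0$. Let $K_{a,a'}$ be the algebraic closure in $\C$ of $k_0(x_1,\ldots,x_a,x'_1,\ldots,x'_{a'})$. A {\it state} of degree $j$ is a triple $(D,a,a')$, where $D$ is an isolated divisor of degree $j$ and
$$
\sigma(D)+\sum_{i\leq a}f(x_i)+\sum_{i\leq a'}f(x'_i)\in\Omega(j).
$$
Being isolated, $D$ is defined over $K_{a,a'}$. The {\it height} of the state is $k=j-a-a'$. By Lemma \ref{dim}, $\sigma(D)$ has transcendence degree $\min(a+a',d)$ over $k_0$. Consequently, if $j<d$, or if $j=d$ and $D$ meets $S$, then $k\geq0$ and $D$ has at most $k$ points in $S$.

\medskip

{\it Step 1: moving a divisor.} Let $D$ be isolated of degree $j$ and defined over $K=K_{a,a'}$. Let $p\in S$ be such that $D+p$ is not isolated. Let $x$ be the first unused generic point on the component of $p$, and $K'$ the algebraic closure of $K(x)$. For each $(a,a',p)$, fix once and for all a place of $K'$ over $K$ which specializes $x$ to $p$.

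The map $\tilde C^{(j)}\times\tilde C\ra\tilde C^{(j+1)}$ is finite and flat. So there is an irreducible $K$-curve of pairs $(E,y)$ through $(D,p)$ on which $\sigma(E)+f(y)$ is constant. Since $D$ is isolated, $y$ is non-constant on it. All extensions of a place of $K(x)$ to $K'$ are conjugate, so this curve has a $K'$-point $(D',x)$ which the fixed place specializes to $(D,p)$. Choose one. Then
$$
\sigma(D')+f(x)=\sigma(D)+f(p),
$$
and $D'$ is isolated by semicontinuity of fibre dimension. We say that $D'$ is obtained by {\it moving $D$ along $p$}.

\medskip

{\it Step 2: transitions.} Take a state $(D,a,a')$ of degree $j<d$ and height $k$, and a point $p\in S$. Put $D_0=D$, $p_0=p$ and $p_{i+1}=p_i^*$. As long as $D_i+p_i$ is not isolated, move $D_i$ along $p_i$ to get $D_{i+1}$. Each move uses a new generic point, and by Lemma \ref{dim} at most $j$ generic points can be in use. So some $D_s+p_s$ is isolated. As $f(p_0)+\ldots+f(p_s)$ is $0$ or $f(p)$, this divisor defines a state of degree $j+1$ and height $k'=k+1-s$.

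The old state and $p$ are recovered from the new state, $s$ and $p_s$, by applying the fixed places. There are at most $k'$ possibilities for $p_s$. We claim that there is only one if $s\geq2$. Since $D_s$ specializes to $D_2$, it suffices to show that $D_2$ has no point in $S$.

Let $x,x'$ be the generic points used in the first two moves. The Zariski closure of $(D_2,x,x')$ over $K_{a,a'}$ is an irreducible surface $\Sigma$ containing $(D,p,p^*)$. Its points $(E,y,y')$ satisfy
$$
\sigma(E)+f(y)+f(y')=\sigma(D).
$$
The condition $y'=y^*$ holds on some irreducible curve of $\Sigma$ through $(D,p,p^*)$. On that curve $E=D$, because $D$ is isolated. Hence $(D,y,y^*)\in\Sigma$ for every $y$ in the component of $p$.

Suppose $D_2$ contains a point $q\in S$. Then so does every $E$ occurring on $\Sigma$. One of $(D,q,q^*)$ and $(D,q^*,q)$ lies on $\Sigma$. The two cases are symmetric, so assume the first does. Take an irreducible curve in $\Sigma\cap\{y'=q^*\}$ through this point. Along it, $E-q+y$ is an effective divisor with sum $\sigma(D)$, equal to $D$ at one point. It is therefore always equal to $D$. This forces $y$, and then $E$, to be constant on the curve, which is absurd. The claim follows.

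\medskip

{\it Step 3: counting.} Starting from the empty divisor, each element of $S^d$ leads in $d$ transitions to a state of degree $d$. At most $d\,|\Omega(d)|\,2^dN/d!$ final states of any given height occur, since $a+a'\leq d-1$. For given heights $k,k'$, a transition can be reversed in at most $k'$ ways if $k'\in\{k,k+1\}$, and in at most one way if $k'<k$. Summing over all sequences of heights gives
$$
(2|Z|)^d\leq\psi_d(0)\;d\,|\Omega(d)|\,2^dN/d!,
$$
where $\psi_0(k)=1$ for all $k\geq0$ and
$$
\psi_{j+1}(k)=(k+1)\psi_j(k+1)+k\,\psi_j(k)+\sum_{0\leq k'<k}\psi_j(k').
$$
For the series $\Psi_j=(1-u^2)^{-1/2}\sum_k\psi_j(k)u^k$, this recursion reads $\Psi_{j+1}=(1+u)\Psi_j'$. Substitute $u=e^t-1$. Then $\Psi_{j+1}=d\Psi_j/dt$ and $\Psi_0=e^{-t/2}(2-e^t)^{-3/2}$. Hence $\psi_d(0)=w_d$, which proves Theorem \ref{branches}. \qed

\section{Proofs of Main Results}\label{proofs}

\pf{Theorem \ref{main}} For $(i)$, translate so that $0\in\Gamma\cap\Omega$. Then $H=\langle\Gamma\rangle$ is a subgroup. Apply \S\ref{sums} to $\Omega\cap H$ and to the normalization $f$ of $\Gamma$, for which $\ell=\deg_L(\Gamma)$ and $m=\mult_\Omega(\Gamma)$. Theorem \ref{lower}, Lemma \ref{upper} and (\ref{gamma}) give
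$$
m^h\deg_L(\bar H)\leq\frac{(2h-1)!!}{h!}\,|(\Omega\cap H)(h)|\,N\deg_L(\bar H)
\leq\kappa(H)\,\gamma_h\,\ell^h\,|(\Omega\cap H)(h)|.
$$
Lemma \ref{frob} gives the same inequality with $h!$ in place of $\kappa(H)\gamma_h$. This proves $(i)$.

For $(ii)$, put $\epsilon=\epsilon(\Omega,L)$, $H=\langle V\rangle$ and $k=\dim V$. By $(i)$ we may assume $k\geq2$. Let $\rho:Y\ra X$ be the blow-up of $\Omega$, with exceptional divisor $E$, and let $\tilde V$ be the strict transform of $V$. For rational $0<\alpha<\epsilon$ the class $\rho^*L-\alpha E$ is ample (\cite{L2}, \S5.1 and \S5.4). Intersect $\tilde V$ with $k-1$ general divisors in a large multiple of this class. By Bertini's theorem we get an integral curve. Its image $\Gamma\subset V$ satisfies
$$
\frac{\deg_L(\Gamma)}{\mult_\Omega(\Gamma)}
=\frac{\rho^*L\cdot(\rho^*L-\alpha E)^{k-1}\cdot\tilde V}{E\cdot(\rho^*L-\alpha E)^{k-1}\cdot\tilde V}
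=\frac{\deg_L(V)}{\alpha^{k-1}\,\mult_\Omega(V)}=\frac{\epsilon^k}{\alpha^{k-1}}.
$$

We check that $\langle\Gamma\rangle=H$. A sum of enough copies of $V\cap G$ is dense in a translate of $H$. By generic smoothness, $h$ general tangent directions of $V$, translated to the origin, are therefore independent. If the multiple is large, $h$ directions at distinct smooth points impose independent conditions on our linear system. So the choices of $h$ such directions and of $k-1$ divisors containing them form an irreducible family, which dominates both sets of choices. A general $\Gamma$ thus has $h$ independent tangent directions, and $\langle\Gamma\rangle=H$.

Now apply $(i)$ to $\Gamma$ and let $\alpha\ra\epsilon$. The last assertion of $(ii)$ follows because $c(G)=\gamma_d$. \qed

\pf{Corollary \ref{cor}} The first assertion follows from Theorem \ref{main}$(i)$ by taking the infimum over $\Gamma$. If $T+d-1<\widehat\nu(\Omega,L)$, then $\rho^*L-(T+d-1)E$ is ample. Since $K_Y=\rho^*K_X+(d-1)E$, Kodaira's theorem gives
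$$
H^1\big(Y,\rho^*(K_X+L)-TE\big)=0.
$$
This implies surjectivity for $K_X+L$. The invariant vector fields of $G$ extend to $X$, and the wedge product of a basis is a section of $-K_X$ with no zero on $G$. Multiplying by this section gives surjectivity for $L$. \qed

\pf{Theorem \ref{sharp}} For $(i)$, apply Theorem \ref{branches} and Lemma \ref{upper} to the normalization of $\Gamma$. They give
$$
\br_\Omega(\Gamma)^d\,\chi(L)\leq d\,w_d\,d^{-d}\,\deg_L(\Gamma)^d\,|\Omega(d)|.
$$
The generating function of the $w_j$ is the product of $(1-t/\log2)^{-3/2}$ and a function holomorphic for $|t|<6$. Hence $w_d=O\big(d!\,\sqrt d\,(\log2)^{-d}\big)$. Stirling's formula then gives $d\,w_d\,d^{-d}=O\big(d^2(e\log2)^{-d}\big)$, which proves $(i)$.

For $(ii)$, let $C$ be a hyperelliptic curve of genus $d$ whose Jacobian $(J,\Theta)$ is simple \cite{Z}; for $d=1$ take an elliptic curve. Put $m=\lceil d/\log2\rceil\leq2d+2$. Choose $m$ ramification points of the double cover $C\ra\pp^1$, and embed $C$ in $J$ so that one of them is the origin. These points are $2$-torsion, so they generate a group $K$ of order at most $2^{m-1}\leq e^d$.

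Let $\varphi:J\ra J/K$ be the quotient map, and let $\varphi':J/K\ra J$ be the isogeny with $\varphi'\varphi=[2]$. Put $L=\varphi'^*\Theta$. Then $\varphi^*L$ is numerically $4\Theta$, so
$$
\chi(L)=4^d/|K|\geq(4/e)^d.
$$
Let $\Gamma=\varphi(C)$, and let $\delta$ be the degree of $C\ra\Gamma$. We have $\delta\deg_L(\Gamma)=4d$ and $\delta\,\br_0(\Gamma)\geq m$. Therefore
$$
\frac{\deg_L(\Gamma)}{\br_0(\Gamma)}\leq\frac{4d}m\leq4\log2\leq(e\log2)\,\chi(L)^{1/d}.
$$
This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
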